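\documentclass[prx,twocolumn]{revtex4-1}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\trace}{\mbox{Tr}}

\begin{document}

\title{The limits of the relation between contextuality and nonlocality for two and three photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A biphoton that violates the Klyachko-Can-Binicio\u{g}lu-Shumovsky (KCBS) inequality with linear-optical measurements is known to violate the Clauser-Horne-Shimony-Holt (CHSH) inequality once its photons are separated. We determine how far this implication extends. For every odd $n\geq5$ we derive a necessary condition, with the optimal constant, for a violation of the $n$-cycle inequality. It shows that each such violation implies both a KCBS and a CHSH violation. Contextuality then implies nonlocality for every test with at most seven measurement directions, and for every test whose orthogonality graph is $t$-perfect. The number seven is optimal, since eight directions make a product state contextual. For three photons a product state violates the KCBS inequality itself, which answers a question of Soeda \emph{et al.} in the negative.
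\end{abstract}

\maketitle

\section{Introduction}

A set of measurements is contextual if its statistics cannot be explained by outcomes that are fixed regardless of which compatible measurements accompany them. When compatibility comes from spatial separation, one speaks of nonlocality. The basic tests of the two properties are the KCBS inequality for a qutrit~\cite{KCBS} and the CHSH inequality for two qubits~\cite{CHSH}. A biphoton, that is, a pair of photons sharing one spatio-temporal mode, can undergo either test. Kept together, the photons form a qutrit on which linear optics performs $SO(3)$ rotations. Split apart, they form two qubits in a symmetric state.

Soeda \emph{et al.}~\cite{Soeda} proved that a biphoton which violates a KCBS inequality in the first scenario violates a CHSH inequality in the second, and that the converse fails. Their proof uses the explicit spectrum of the five-term KCBS operator~\cite{Badziag}. They asked whether a similar relation holds for three qubits, with the Mermin inequality~\cite{Mermin} as the test of locality.

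Later work related the two violations quantitatively for pure states and the regular pentagram~\cite{Diker}, and found the largest KCBS violation at fixed linear entropy~\cite{Xu}. For longer odd cycles~\cite{LSW,Araujo}, Bharti, Ray and Kwek~\cite{Bharti} showed that the set of violating qutrit states shrinks with the length of the cycle when the measurements are fixed to the standard optimal ones. It is also known that the implication cannot hold for all tests. Thirteen directions reveal contextuality in every state~\cite{YO}, and nine suitably oriented projectors do so in every state except the maximally mixed one~\cite{KK}.

Here we treat arbitrary mixed states and arbitrary measurement directions. We find that {\it a biphoton which violates any odd-cycle inequality also violates a KCBS inequality and a CHSH inequality}. From this we obtain the exact size of the smallest test that breaks the relation: {\it every biphoton that is contextual for at most seven directions is nonlocal, whereas a product state is contextual for eight}. Finally, we show that {\it three identically polarized photons violate the KCBS inequality}, so that the proposed three-qubit relation is false.

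\section{Biphoton states}

Let $\rho$ be a two-qubit state supported on the symmetric subspace. Its correlation tensor $T_{kl}=\trace[\rho\,\sigma_k\otimes\sigma_l]$ is real and symmetric, with $\trace[T]=1$. For a unit vector $\vec m$, the polarization operator is
\begin{gather}
S_m=\tfrac12\left(\vec m\cdot\vec\sigma\otimes\mathbb{I}+\mathbb{I}\otimes\vec m\cdot\vec\sigma\right),
\end{gather}
and $P_m=\mathbb{I}-S_m^2$ projects onto $|S_m=0\rangle$. In the Cartesian basis of the spin-1 space, $P_m$ is the real matrix $\vec m\vec m^\intercal$. Hence
\begin{gather}
\langle P_m\rangle=\vec m^\intercal R\,\vec m,\qquad R=\tfrac12(\mathbb{I}-T),
\end{gather}
where $R$ is the real part of $\rho$ in that basis. The matrix $R$ is positive semidefinite with unit trace, and every such real matrix occurs. We denote its eigenvalues by $r_1\geq r_2\geq r_3\geq0$. Pure states have $r_3=0$. If both photons are polarized along the Bloch vector $\vec w$, then $R=(\mathbb{I}-\vec w\vec w^\intercal)/2$.

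By the Horodecki criterion~\cite{Hor}, the largest CHSH value $\mathcal{B}$ is twice the square root of the sum of the two largest eigenvalues of $T^\intercal T$. The eigenvalues of $T$ are $1-2r_j$, and $|1-2r_1|\leq1-2r_2\leq1-2r_3$. Therefore
\begin{align}
\mathcal{B}^2/4&=(1-2r_2)^2+(1-2r_3)^2\nonumber\\
&=1+(2r_1-1)^2-8r_2r_3.\label{chsh}
\end{align}
The state violates a CHSH inequality exactly when $\mathcal{B}>2$.

\section{Biphoton manipulation}

As in Ref.~\cite{Soeda}, the allowed observables are functions of some $S_m$. The projectors onto $|S_m=\pm1\rangle$ belong to one context only. Indeed, their overlaps with the eigenstates of $S_{m'}$ vanish only if $\vec m'=\pm\vec m$. They can be added to any non-contextual model by splitting the outcome $P_m=0$ at random, so it is enough to consider the $P_m$.

A test is thus a finite set of directions, with $\vec m$ and $-\vec m$ identified. Two distinct projectors $P_m$ and $P_{m'}$ are compatible exactly when $\vec m\cdot\vec m'=0$. Joining orthogonal directions by edges gives the orthogonality graph $G$ of the test. Two distinct directions have only one common perpendicular, so $G$ contains no 4-cycle.

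\section{Contextuality for qutrits}

Within a context at most one projector takes the value $1$, so the numbers $p(m)=\langle P_m\rangle$ determine all the statistics. A state is non-contextual for the test exactly when $p$ is a convex combination of indicator functions of independent sets of $G$~\cite{CSW}.

Let $n\geq5$ be odd, and let $\vec m_1,\dots,\vec m_n$ satisfy $\vec m_i\cdot\vec m_{i+1}=0$, with indices taken modulo $n$. Directions may repeat. Writing $P_i$ for $P_{m_i}$, the $n$-cycle inequality reads
\begin{gather}\label{cycle}
\delta:=\sum_{i=1}^n\langle P_i\rangle-\frac{n-1}{2}\leq0.
\end{gather}
The case $n=5$ is the KCBS inequality. The largest quantum value of $\delta$ is~\cite{Lovasz,LSW,CSW}
\begin{gather}
\delta_n=\frac{n\cos(\pi/n)}{1+\cos(\pi/n)}-\frac{n-1}{2},
\end{gather}
and in particular $\delta_5=\sqrt5-2$.

Put $K=\sum_iP_i$ and
\begin{gather}
Q=n\mathbb{I}-2K=\sum_{i=1}^n(\mathbb{I}-P_i-P_{i+1}).
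\end{gather}
Each term of the last sum is a rank-one projector, so $Q\geq0$ and $\trace[Q]=n$. Moreover, $2\delta=1-\trace[RQ]$. Let $q_1\leq q_2\leq q_3$ be the eigenvalues of $Q$. The following fact replaces the explicit spectrum that is available for $n=5$: {\it every odd cycle of orthogonal directions satisfies}
\begin{gather}\label{key}
q_1q_2\geq1.
\end{gather}

To prove it, delete the vertex $i$ from the cycle. The remaining vertices split into $(n-1)/2$ orthogonal pairs, so $K-P_i\leq\frac{n-1}{2}\mathbb{I}$. Equivalently,
\begin{gather}\label{delete}
Q-\mathbb{I}+2P_i\geq0.
\end{gather}
Take the axes $x,y,z$ along the eigenvectors of $q_1,q_2,q_3$. Write $\vec m_i=(x_i,y_i,z_i)$ and $(x_i,y_i)=\ell(\cos\phi,\sin\phi)$ with $0\leq\ell\leq1$, where $\phi$ is arbitrary if $\ell=0$. The $xy$ block of~(\ref{delete}) is positive semidefinite, and it stays so when $\ell$ is increased to $1$. Thus
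\begin{gather}
\begin{pmatrix}q_1+\cos2\phi&\sin2\phi\\ \sin2\phi&q_2-\cos2\phi\end{pmatrix}\geq0,
\end{gather}
and the determinant gives
\begin{gather}
(q_2-q_1)\cos2\phi\geq1-q_1q_2.
\end{gather}
Suppose that $q_1q_2<1$. Then $\cos2\phi>0$. This excludes $\ell=0$ and shows that $|x_i|>|y_i|$ for every $i$. Choose the signs of the $\vec m_i$ so that all $x_i$ are positive. Orthogonality now gives
\begin{gather}
z_iz_{i+1}=-(x_ix_{i+1}+y_iy_{i+1})<0
\end{gather}
for every $i$. Signs cannot alternate around an odd cycle, which proves~(\ref{key}).

It is convenient to describe the spectrum by
\begin{gather}
d=1-q_1,\quad a=q_1+q_2-2,\quad b=q_1+q_3-2.
\end{gather}
These obey $a\leq b$ and $a+b+d=n-3$. The largest value of $\delta$ for the given cycle is $d/2$. Hence $d\leq2\delta_n$, and a violation is possible only if $d>0$.

Assume $d>0$. By~(\ref{key}), $a\geq q_1+q_1^{-1}-2=d^2/q_1$. The product $ab=a(n-3-d-a)$ increases with $a$ as long as $a\leq b$. Since $d+d^2/q_1=d/q_1$, we obtain
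\begin{align}
ab&\geq\frac{d^2}{q_1}\left(n-3-\frac{d}{q_1}\right)\nonumber\\
&=(n-3)d^2+\frac{d^3}{q_1^2}\left[(n-3)q_1-1\right].
\end{align}
The square bracket is positive. For $n\geq7$ this follows from $q_1\geq1/q_2\geq2/n$. For $n=5$ it follows from $q_1\geq1-2\delta_5=5-2\sqrt5>1/2$. Therefore
\begin{gather}\label{ab}
ab\geq(n-3)d^2\qquad\mbox{whenever }d>0.
\end{gather}

We also need an explicit family of cycles. Take the pair $(1,0,0),(0,1,0)$ repeated $\nu=(n-3)/2$ times, followed by the directions of
\begin{gather}\label{family}
(1,0,-\tau),\quad(\tau,\tau,1),\quad(0,1,-\tau),
\end{gather}
with $\tau>0$. Set $u=\tau^2/(1+\tau^2)$, $\epsilon=2u^2/(1+u)$ and $\eta=\sqrt{\epsilon(u-\epsilon)}$. In the basis $(1,-1,0)/\sqrt2$, $(1,1,0)/\sqrt2$, $(0,0,1)$, summing the projectors gives
\begin{gather}\label{Kfam}
K-\mathbb{I}=\begin{pmatrix}\nu-u&0&0\\0&\nu+u-\epsilon&-\eta\\0&-\eta&\epsilon\end{pmatrix}.
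\end{gather}
If $\kappa_1\geq\kappa_2\geq\kappa_3$ are the eigenvalues of $K-\mathbb{I}$, then $a=2\kappa_3$, $b=2\kappa_2$ and $d=2\kappa_1-2\nu$. As $u\to0$ we have $\eta^2=O(u^3)$, and so
\begin{gather}\label{small}
a=4u^2+O(u^3),\quad b=n-3-2u,\quad d=2u+O(u^2).
\end{gather}
Thus $ab/d^2\to n-3$, and the constant in~(\ref{ab}) is optimal.

For $n=5$ this family has the spectrum found in Ref.~\cite{Badziag}. The lower block of~(\ref{Kfam}) has the characteristic polynomial $f(\kappa)=\kappa^2-(1+u)\kappa+\epsilon$, for which
\begin{gather}
f(1)=-\frac{u(1-u)}{1+u},\quad f(1-u)=\frac{2u(u^2+u-1)}{1+u}.
\end{gather}
For $0<u\leq u_0=(\sqrt5-1)/2$ it follows that $\kappa_1>1$ and $\kappa_2=1-u$, with $\kappa_3=\kappa_2$ at $u=u_0$. Hence $d>0$ on this interval, and by continuity the ratio $a/b$ takes every value in $(0,1]$. Furthermore,
\begin{gather}
\kappa_1\kappa_2\kappa_3=\epsilon(1-u)=2\prod_{j=1}^3(\kappa_j-1).
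\end{gather}
Substituting $\kappa_1=1+d/2$, $\kappa_2+\kappa_3=1-d/2$ and $\kappa_2\kappa_3=ab/4$ gives $ab=4d^2/(2-d)$. Since $d\leq2\sqrt5-4$, these pentagons satisfy
\begin{gather}\label{pent}
2\sqrt{ab}\leq(1+\sqrt5)\,d.
\end{gather}

\section{Contextual biphotons}

Our first question is: {\it which biphoton states violate~(\ref{cycle}) for some choice of directions?} For given spectra, $\trace[RQ]$ is smallest when $R$ and $Q$ share an eigenbasis and their eigenvalues are oppositely ordered. Using $q_1=1-d$, $q_2=1+d+a$ and $q_3=1+d+b$, we get
\begin{gather}\label{opt}
2\delta\leq(2r_1-1)d-r_2a-r_3b,
\end{gather}
with equality after a suitable rotation of the cycle. Suppose that $\delta>0$, so that $0<d\leq2\delta_n$. The inequality between the arithmetic and geometric means, together with~(\ref{ab}), gives
\begin{gather}
r_2a+r_3b\geq2\sqrt{r_2r_3ab}\geq2d\sqrt{(n-3)r_2r_3}.
\end{gather}
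Inserting this into~(\ref{opt}) proves our main bound: {\it a biphoton that violates an $n$-cycle inequality by $\delta>0$ satisfies}
\begin{gather}\label{main}
2r_1-1-2\sqrt{(n-3)\,r_2r_3}\;\geq\;\frac{\delta}{\delta_n}\;>\;0.
\end{gather}

The coefficient $2\sqrt{n-3}$ is optimal for every $n$. Given $c>2\sqrt{n-3}$, use~(\ref{small}) to choose a cycle with $2\sqrt{ab}<cd$. Take a state with $r_3/r_2=a/b$ and $2r_1-1=c\sqrt{r_2r_3}$. It exists because, at fixed $r_3/r_2$, the quotient $(2r_1-1)/\sqrt{r_2r_3}$ takes all positive values. For this state the right-hand side of~(\ref{opt}) equals $(cd-2\sqrt{ab})\sqrt{r_2r_3}>0$, so the state violates the inequality. The repeated directions are not essential. One can move the vectors slightly, one after another and keeping consecutive ones orthogonal, until they are distinct, and then replace $(\tau,\tau,1)$ by the cross product of its two neighbors.

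We now compare~(\ref{main}) with~(\ref{chsh}). Since $4(n-3)\geq8$, and $X^2-Y^2\geq(X-Y)^2$ for $X\geq Y\geq0$, we find that {\it a violation of any odd-cycle inequality forces the CHSH violation}
\begin{gather}\label{quant}
\mathcal{B}\geq2\sqrt{1+(\delta/\delta_n)^2}.
\end{gather}
Equality holds at $\delta=\delta_n$. The implication of Ref.~\cite{Soeda} is the statement $\mathcal{B}>2$ for $n=5$.

A stronger conclusion holds, because {\it a KCBS inequality is violated whenever}
\begin{gather}\label{suff}
2r_1-1>(1+\sqrt5)\sqrt{r_2r_3}.
\end{gather}
If $r_3>0$, choose the pentagon~(\ref{family}) with $a/b=r_3/r_2$. Then $r_2a+r_3b=2\sqrt{r_2r_3ab}$, and~(\ref{pent}) makes the right-hand side of~(\ref{opt}) positive. If $r_3=0$, that side equals $(2r_1-1)d-r_2a$, which is positive for small $u$ by~(\ref{small}).

For $n\geq7$ we have $2\sqrt{n-3}\geq4>1+\sqrt5$, so~(\ref{main}) implies~(\ref{suff}). Therefore {\it every biphoton that violates an odd-cycle inequality also violates a KCBS inequality}, in general with different directions.

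Our second question is: {\it for which tests does contextuality of any kind imply nonlocality?} A graph is called $t$-perfect if the convex hull of its independent sets is described by $0\leq p(m)\leq1$, by $p(m)+p(m')\leq1$ on the edges, and by the inequalities~(\ref{cycle}) on all its odd cycles, including triangles. Quantum probabilities satisfy all of these constraints, except possibly those of cycles with $n\geq5$. It follows that {\it a biphoton which is contextual for a test with a $t$-perfect graph violates a KCBS inequality and a CHSH inequality}.

This covers tests of any size. Call a subdivision of the complete graph $K_4$ an odd $K_4$ if all four triangles have become odd cycles. Gerards and Schrijver~\cite{GS} proved that every graph with no odd $K_4$ as a subgraph is $t$-perfect.

Now let $G$ have at most seven vertices, and suppose that it contains an odd $K_4$. The edges of $K_4$ that are subdivided an odd number of times meet every triangle an even number of times. They therefore form the empty set, a 4-cycle, or the three edges at one vertex. At most three subdividing vertices are available, which excludes the second case. In the first case at most one edge is subdivided, so a 4-cycle survives in $G$, which is impossible.

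The third case leaves a single graph $H$ on seven vertices. It consists of a triangle $t_1,t_2,t_3$, a vertex $o$, and vertices $v_1,v_2,v_3$, with $v_i$ adjacent to $t_i$ and to $o$. Any two non-adjacent vertices of $H$ are joined by a path of length three, so an extra edge would create a 4-cycle. Hence $G=H$.

We show that for $H$ a state which obeys the pentagon inequalities is non-contextual. The $t_i$ form a basis, so $\sum_iP_{t_i}=\mathbb{I}$. From $P_{v_i}\leq\mathbb{I}-P_{t_i}$ we get $\sum_iP_{v_i}\leq2\mathbb{I}$. This sum is supported on the plane orthogonal to $o$, so it is at most $2(\mathbb{I}-P_o)$. Every state therefore obeys
\begin{gather}\label{extra}
\sum_{i=1}^3p(v_i)+2p(o)\leq2.
\end{gather}
Define $L_i=\max\{0,\,p(v_i)+p(t_i)+p(o)-1\}$, and note that $L_i\leq p(t_i)$. We claim that $\sum_iL_i\leq p(o)$. If exactly one $L_i$ is positive, this is the edge constraint $p(v_i)+p(t_i)\leq1$. If exactly two are positive, it is the KCBS inequality for the pentagon $(o,v_i,t_i,t_j,v_j)$. If all three are positive, it is~(\ref{extra}).

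Since also $\sum_ip(t_i)=1\geq p(o)$, there are numbers $\gamma_i$ with $L_i\leq\gamma_i\leq p(t_i)$ and $\sum_i\gamma_i=p(o)$. Assign the value $1$ to exactly one $t_i$, chosen with probability $p(t_i)$. Let $o$ and $t_i$ both equal $1$ with probability $\gamma_i$. Then $o$ and $t_i$ both equal $0$ with probability $1-p(o)-p(t_i)+\gamma_i\geq p(v_i)$, so we can set $v_i=1$ on a part of this event that has probability $p(v_i)$. No two $v_i$ are adjacent, so this is a non-contextual model.

We have proved that {\it a biphoton is contextual for some test with at most seven directions if and only if it violates a KCBS inequality. Every such biphoton violates a CHSH inequality.} In particular, the nonlocal states that Ref.~\cite{Soeda} found to obey all KCBS inequalities remain non-contextual for all of these tests.

The statement fails for eight directions. Consider the following rays from the Yu--Oh set~\cite{YO}:
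\begin{align}
&\vec m_1=(1,0,0),&&\vec m_2=(0,1,0),\nonumber\\
&\vec m_3=(0,0,1),&&\vec m_4\propto(0,1,1),\nonumber\\
&\vec m_5\propto(1,-1,1),&&\vec m_6\propto(1,0,1),\nonumber\\
&\vec m_7\propto(1,-1,-1),&&\vec m_8\propto(1,1,0).
\end{align}
Their graph is the eight-vertex Kochen--Specker graph used by Clifton~\cite{Clifton}, with one edge removed. It is covered by the cliques $\{1,2,3\}$, $\{4,5\}$, $\{6,7\}$ and $\{8\}$, so an independent set of size four must meet each of them. But $8$ excludes $3$, $5$ and $7$. This forces $4$ and $6$, which exclude $1$ and $2$. Hence non-contextual models obey
\begin{gather}\label{eight}
\sum_{i=1}^8\langle P_i\rangle\leq3.
\end{gather}

Let both photons be polarized along $\vec w=(1,1,-1)/\sqrt3$. The numbers $(\vec m_i\cdot\vec w)^2$ are $\frac13,\frac13,\frac13,0,\frac19,0,\frac19,\frac23$, and their sum is $17/9$. Therefore
\begin{gather}
\sum_{i=1}^8\langle P_i\rangle=\frac12\left(8-\frac{17}{9}\right)=\frac{55}{18}>3.
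\end{gather}
Thus {\it eight directions make a product state contextual}, although it satisfies every Bell inequality.

The violation is robust. For a general state, rotate the test so that $\vec w$ is an eigenvector of $R$ with eigenvalue $r_3$, and average over rotations about $\vec w$. The mean value of the left-hand side of~(\ref{eight}) is
\begin{gather}
\frac{55}{18}(1-r_3)+\frac{17}{9}r_3=\frac{55-21r_3}{18}.
\end{gather}
So every state with $r_3<1/21$, and in particular every pure state, violates~(\ref{eight}) for some orientation.

\section{Contextual triphotons}

We turn to $N\geq3$ photons in one mode, which form a spin-$N/2$ system. The allowed observables are again functions of the collective polarization $S_m$. Let $\Pi_m$ project onto the state $|W_m\rangle$ with $S_m=N/2-1$. This is the event that exactly one photon is polarized along $-\vec m$. If $\theta$ is the angle between $\vec m$ and $\vec m'$, expanding the two symmetric states gives, up to a phase,
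\begin{gather}
\langle W_m|W_{m'}\rangle=\cos^{N-2}\frac\theta2\left(\cos^2\frac\theta2-(N-1)\sin^2\frac\theta2\right).
\end{gather}
Hence $\Pi_m\Pi_{m'}=0$ whenever $\vec m\cdot\vec m'=1-2/N$.

Choose five directions $\vec m_j$ with azimuths $2\pi j/5$ and a common polar angle $\beta<\pi/2$. Then $\vec m_j\cdot\vec m_{j+1}=1-\frac{5-\sqrt5}{4}\sin^2\beta$, so consecutive projectors are orthogonal if
\begin{gather}
\sin^2\beta=\frac{2(5+\sqrt5)}{5N}.
\end{gather}
This equation has a solution for every $N\geq3$, but not for $N=2$. For $N=3$ the five directions are vertices of a dodecahedron, and the five states belong to the configuration that Zimba and Penrose~\cite{ZP} used to prove the Kochen--Specker theorem.

Now polarize all $N$ photons along the $z$ axis. Each of the five projectors has probability $N\sin^2(\beta/2)\cos^{2N-2}(\beta/2)$, and so
\begin{gather}\label{Nph}
\sum_{j=1}^5\langle\Pi_{m_j}\rangle=\frac{5+\sqrt5}{2}\left(\frac{1+\cos\beta}{2}\right)^{N-2}.
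\end{gather}
For three photons this equals
\begin{gather}
\frac{5+\sqrt5}{4}\left(1+\sqrt{\frac{5-2\sqrt5}{15}}\right)\approx2.148,
\end{gather}
which exceeds the non-contextual bound $2$. For $N=4$ and $N=5$, Eq.~(\ref{Nph}) gives approximately $2.106$ and $2.028$. Therefore {\it a product state of three, four or five photons violates the KCBS inequality with $SO(3)$-restricted measurements}.

A product state satisfies the Mermin inequality and every other Bell inequality. No notion of Bell locality can therefore imply non-contextuality for these systems, even for the five-term test. This settles the three-qubit question of Ref.~\cite{Soeda}. Pentagon violations in four-level systems have been found before with general projectors~\cite{WA}. The point here is that functions of $S_m$ suffice, and that they do so on an unentangled state.

\section{Discussion}

For a biphoton with $r_3>0$, the tests considered here are ordered by the single number $\Gamma=(2r_1-1)/\sqrt{r_2r_3}$. A CHSH violation is equivalent to $\Gamma>2\sqrt2$. A KCBS violation requires $\Gamma>2\sqrt2$ and is guaranteed by $\Gamma>1+\sqrt5$. An $n$-cycle violation requires $\Gamma>2\sqrt{n-3}$, so such a state violates cycle inequalities of only finitely many lengths. If instead $r_3=0$ and $r_1>1/2$, Eqs.~(\ref{small}) and~(\ref{opt}) show that the state violates cycle inequalities of every odd length $n\geq5$.

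The implication from contextuality to nonlocality thus holds for two photons in all $t$-perfect tests and in all tests with at most seven directions. It fails with an eighth direction or with a third photon. Two questions remain open. The first is to classify all orthogonality graphs for which the biphoton implication holds. The second concerns larger $N$. Expression~(\ref{Nph}) falls below $2$ at $N=6$, and we have not determined the smallest linear-optical test that makes a product state of six or more photons contextual.

\end{document}
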